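# Short proofs of the $W^{1,p}$ and regularity estimates for Schrödinger equations above a Lipschitz graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Geng and Xu on $-\operatorname{div}(A\nabla)+V$: the $W^{1,p}$ estimate for $\frac32-\varepsilon<p<3+\varepsilon$, and the solvability of the $L^p$ regularity problem for $1<p<2+\varepsilon$. Comparing a solution with its vertical translate replaces the layer potentials and weighted Rellich estimates. The original statements omit an interior hypothesis that their proofs use. We show that they are false without it, and we prove the $W^{1,p}$ estimate under the necessary and sufficient form of that hypothesis. With the averaged maximal function, the regularity theorem needs neither continuity of $A$ nor a reverse Hölder condition on $V$.

## 1. Results

Let $d=n+1\ge3$ and $\Omega=\{(x,t)\in\mathbb R^n\times\mathbb R:t>\Psi(x)\}$, where $\|\nabla\Psi\|_\infty\le M$. Let $L=-\operatorname{div}(A\nabla)$, where $A=A(x)$ is real, symmetric and measurable, and $\mu I\le A\le\mu^{-1}I$. Let $0\le V\in L^\infty_{\rm loc}(\mathbb R^d)$, $V\not\equiv0$. Write

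$$Du=(\nabla u,V^{1/2}u),\qquad \langle F\rangle_{p,E}=\Big(\frac1{|E|}\int_E|F|^p\Big)^{1/p},$$

$$\rho(X)=\sup\{r:V\le r^{-2}\text{ a.e. on }B(X,r)\}.$$

The function $\rho$ is positive, finite and 1-Lipschitz. We say $V\in B_\infty$ if $\sup_BV\le C_V\langle V\rangle_{1,B}$ for all balls $B$. In that case $r^2\sup_{B(X,r)}V\approx r^{2-d}\int_{B(X,r)}V$, so $1/\rho$ is comparable to the Fefferman–Phong–Shen function $m(\cdot,V)$.

As usual, $(F)^*$ is the nontangential maximal function. Replacing $|F(X)|$ in its definition by $\langle F\rangle_{2,B(X,\operatorname{dist}(X,\partial\Omega)/2)}$ gives the averaged version $\widetilde N(F)$.

### Previous results

For $V=0$, the regularity problem was solved in [Ve, DaK] for the Laplacian and in [KP] for symmetric, transversally independent coefficients. The $W^{1,p}$ estimates are due to [JK2, FMM] for the Laplacian and to [S2, Ge] for VMO coefficients. Shen [S1] solved the $L^p$ Neumann problem for $-\Delta+V$ with $V\in B_\infty$ and $1<p\le2$. Xu [Xu] treated convex graphs.

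For Dini continuous $A$ and $V\in B_\infty$, the two theorems in question are Theorems 1.1 and 1.3 of Geng and Xu [GX]. I know of no other proof of them.

### A necessary correction

The proofs in [GX] use the interior Lipschitz estimate for $L$ on balls of *every* radius (see the display before their Proposition 3.4). The Dini condition gives this estimate only for bounded radii. We need only the following weaker property, where $2\le p\le\infty$.

> **(I$_p$)** There is $K$ such that $\langle\nabla v\rangle_{p,\frac12B}\le Kr^{-1}\sup_B|v|$ whenever $B\subset\Omega$ is a ball of radius $r$, $V\le r^{-2}$ on $B$, and $Lv=0$ in $B$.

Condition (I$_\infty$) implies every (I$_p$). It holds whenever the estimate used in [GX] holds, for instance for constant $A$ and any $V$. By [DoK], it also holds for every Dini continuous $A$ if $\inf_\Omega m(\cdot,V)>0$. This covers $|X|^a$ with $a\ge0$, nonnegative polynomials, and potentials with a positive lower bound.

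Below, $\varepsilon>0$ depends only on $d,\mu,M$. Constants may also depend on $p$ and the aperture of the cones, and on $C_V$ and $K$ when these are assumed.

**Theorem 1.** *Let $V\in B_\infty$ and $\frac32-\varepsilon<p<3+\varepsilon$, and assume (I$_{\max(p,p')}$). For $f\in L^p(\Omega;\mathbb R^d)$ and $G\in B^{-1/p,p}(\partial\Omega)$, the problem*

$$(L+V)u=\operatorname{div}f\ \text{ in }\Omega,\qquad \partial u/\partial\nu=-f\cdot\mathbf n+G\ \text{ on }\partial\Omega$$

*has a unique weak solution with $Du\in L^p$. Every weak solution in $W^{1,p}(\Omega)$ equals this one, and*

$$\|\nabla u\|_p+\|V^{1/2}u\|_p\le C\big(\|f\|_p+\|G\|_{B^{-1/p,p}}\big).\tag{1.1}$$

The Besov norm is the homogeneous one, so $|\langle G,\varphi\rangle|\lesssim\|G\|\,\|\nabla\varphi\|_{p'}$, which is the inequality used in [GX]. The inhomogeneous norm is discussed at the end of Section 4.

**Theorem 2.** *Let $1<p<2+\varepsilon$, and let $\nabla_{\tan}g$ and $g/\rho$ belong to $L^p(\partial\Omega)$. There is a unique solution of $(L+V)u=0$ in $\Omega$ with $\widetilde N(\nabla u)\in L^p$ and $u\to g$ nontangentially a.e. It satisfies*

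$$\|\widetilde N(Du)\|_p\le C\big(\|\nabla_{\tan}g\|_p+\|g/\rho\|_p\big).$$

*If $V\in B_\infty$ and (I$_\infty$) holds, then $(\nabla u)^*$ obeys the same bound.*

**Proposition 3.**

(a) *Let $A$ be Dini continuous, $V\in B_\infty$ and $p>2$. If (1.1) holds, with any constant, for all $W^{1,p}$ solutions with $G=0$, then (I$_p$) holds.*

(b) *In the half-space there are a smooth, globally Lipschitz $A$ and a $V\in B_\infty$, positive a.e., for which (1.1) fails for every $p>5/2$.*

(c) *For this pair and $d\ge4$, the bound for $(\nabla u)^*$ fails for all $1<p<2+\varepsilon$. For $d=3$ it cannot hold uniformly over constant potentials.*

Thus the statements in [GX] are false as printed. By (a), Theorem 1 covers every pair $(A,V)$ for which their Theorem 1.1 is true.

### What is simpler

The proof of the $W^{1,p}$ estimate in [GX] needs the $L^2$ Neumann theorem with nontangential bounds. That in turn needs fundamental solution estimates for $L+V$, layer potentials and weighted Rellich estimates. Their proof also needs Neumann function bounds to control $V^{1/2}u$.

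Here Lemma 4, proved with one test function, replaces the Neumann theorem. The self-adjointness of one operator replaces the Neumann function. Sections 3 and 4 contain the whole proof of Theorem 1.

In Theorem 2 the maximum principle removes the potential, and one decomposition treats all $p$ together. No $L^p$ solvability theorem is quoted, even for $V=0$. The $L^p$ Neumann theorem in the appendix of [GX] is neither used nor reproved.

## 2. Standard tools

The map $(x,t)\mapsto(x,t-\Psi(x))$ is bi-Lipschitz with Jacobian 1. It preserves the symmetry and $t$-independence of $A$. Up to constants it preserves all other hypotheses and conclusions of Theorems 1 and 2; for $B_\infty$, use the doubling property (4.2) below. **So we assume $\Omega=\{t>0\}$.**

Put $Q_r=(-r,r)^d$, $\Delta_r=(-r,r)^n$ and $Q_r^+=\Delta_r\times(0,r)$. Their translates by $z\in\mathbb R^n$ are $\Delta(z,r)$ and $Q^+(z,r)$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\mathbb R^n$, and $\mathcal M_s\psi=(\mathcal M|\psi|^s)^{1/s}$.

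We use the maximum principle and the following facts. None of them involves $t$-independence, continuity of $A$, or $B_\infty$.

**(T1) Caccioppoli and De Giorgi–Nash–Moser estimates** [GT, Ch. 8]. There is $\alpha=\alpha(d,\mu,M)\in(0,1)$ with the following properties. They may be rescaled, and the ratio 2 may be replaced by any ratio greater than 1.

- If $Lv=F$ in $Q_2$, then $[v]_{C^\alpha(Q_1)}\lesssim\|\nabla v\|_{L^2(Q_2)}+\|F\|_\infty$.
- If $(L+V)v=F$ in $Q_2$, then $L|v|\le|F|$ and $\sup_{Q_1}|v|+\|Dv\|_{L^2(Q_1)}\lesssim\|v\|_{L^1(Q_2)}+\|F\|_\infty$, uniformly in $V\ge0$.
- If $Lv=0$ in $Q_2^+$ and $v=b(x)$ on $\Delta_2$, then $\sup_{Q_1^+}|v-b|+\|\nabla v\|_{L^2(Q_1^+)}\lesssim\|v-b\|_{L^1(Q_2^+)}+\|\nabla b\|_\infty$.
- If $v\ge0$ and $Lv\le0$ in $Q_2^+$, and $v=0$ on $\Delta_2$, then $v\lesssim t^\alpha\|v\|_{L^1(Q_2^+)}$ in $Q_1^+$.

**(T2) Gehring's lemma** [Gi, Ch. V]. Let $s<p<\infty$ and $\lambda\ge1$. If $\langle F\rangle_{p,Q}\lesssim\langle F\rangle_{s,\lambda Q}$ for all cubes with $\lambda Q$ inside a given cube, then the same holds with some exponent greater than $p$.

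**(T3) Shen's real-variable lemma** [S2, Theorem 3.1]. Let $T$ be linear and bounded on $L^2(\mathbb R^d;\mathbb R^N)$, and let $q>2$. Suppose $\langle T\mathbf f\rangle_{q,Q}\lesssim\langle T\mathbf f\rangle_{2,2Q}$ for every cube $Q$ and every $\mathbf f$ vanishing on $2Q$. Then $T$ is bounded on $L^p$ for $2\le p<q$.

**(T4) Potential theory for $L$** [LSW, CFMS; Ke, Ch. 1]. The fundamental solution satisfies $0\le\Gamma(X,Y)\lesssim|X-Y|^{2-d}$.

The remaining facts are needed only for Theorem 2. Let $\mathcal G^X$ and $\omega^X$ be the Green function and elliptic measure of $L$ in $\Omega$, and put $P\psi(X)=\int\psi\,d\omega^X$. Then

$$\int\varphi\,d\omega^X=-\int_\Omega A\nabla\mathcal G^X\cdot\nabla\varphi\tag{2.1}$$

for compactly supported Lipschitz $\varphi$ vanishing near $X$. For $X\notin Q^+(z,4r)$,

$$\omega^X(\Delta(z,r))\approx r^{n-1}\sup_{Q^+(z,r)}\mathcal G^X\lesssim\Big(\frac r{|X-(z,0)|}\Big)^{n-1+\alpha}.\tag{2.2}$$

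## 3. The energy in a boundary strip

The idea of translating in a direction transversal to a Lipschitz boundary comes from Savaré's variational form [Sa] of Nirenberg's difference quotient method.

**Lemma 4.** *Let $v\in H^1(Q_2^+)$ solve $Lv=F\in L^2$. Suppose that on $\Delta_2$ either $\partial v/\partial\nu=0$, in which case put $b=0$, or $v=b$ with $b$ Lipschitz. Then for $0<h<1/4$,*

$$\int_0^h\!\!\int_{\Delta_1}|\nabla v|^2\lesssim hJ,\qquad J=\|\nabla v\|_2^2+\|F\|_2^2+\|\nabla b\|_\infty^2.$$

*Proof.* Take $\varphi\in C_c^\infty(Q_{3/2})$ with $\varphi\ge0$ and $\varphi=1$ on $Q_1$. Put $w(x,t)=v(x,t+h)$ in the Neumann case, and $w(x,t)=v(x,(t-h)_+)$ in the Dirichlet case.

In both cases $\varphi(w-v)$ is an admissible test function, and $\|w-v\|_{L^2(Q_{3/2}^+)}\le h\|\partial_tv\|_2$. Hence $\int\varphi A\nabla v\cdot\nabla(w-v)=O(hJ)$. Write $e(v)=A\nabla v\cdot\nabla v$. Since $A$ is symmetric,

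$$\int\varphi\,e(w-v)=\int\varphi\,e(w)-\int\varphi\,e(v)+O(hJ).$$

Now undo the translation in $\int\varphi\,e(w)$. This leaves $A$ unchanged and changes $\varphi$ by $O(h)$.

In the Neumann case the right side becomes $-\int_{t<h}\varphi\,e(v)+O(hJ)$. The left side is nonnegative, and the claim follows.

In the Dirichlet case the right side becomes $\int_{t<h}\varphi\,e(b)+O(hJ)=O(hJ)$. Since $w-v=b-v$ for $t<h$, the claim follows again. ∎

## 4. Proof of Theorem 1

Extend $V|_\Omega$ evenly to $\mathbb R^d$; it remains in $B_\infty$. For $t<0$ replace $A$ by $SAS$, where $S=\operatorname{diag}(1,\dots,1,-1)$. Then $L+V$ commutes with $t\mapsto-t$. Even solutions have zero conormal derivative on $\{t=0\}$, and odd solutions vanish there.

### The potential

For a cube $Q$ of side $\ell(Q)$, put $\kappa_Q=\sup_QV^{1/2}$. By $B_\infty$, the set $E=\{X\in Q:V^{1/2}\ge c\kappa_Q\}$ has measure at least $c|Q|$, for some $c>0$. Poincaré's inequality $\|v\|_{L^p(Q)}\lesssim\ell(Q)\|\nabla v\|_{L^p(Q)}+\|v\|_{L^p(E)}$ therefore gives

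$$\|v\|_{L^p(Q)}\lesssim\big(\ell(Q)+\kappa_Q^{-1}\big)\|Dv\|_{L^p(Q)}.\tag{4.1}$$

Every subcube of volume greater than $(1-c)|Q|$ meets $E$ in positive measure. Iterating this, we find $k>0$ such that

$$\kappa_{Q'}\gtrsim\big(\ell(Q')/\ell(Q)\big)^k\kappa_Q\qquad(Q'\subset Q).\tag{4.2}$$

The next lemma is a form of the decay estimates in [S1, AB].

**Lemma 5.** *Let $\ell(Q)=1$ and $\kappa=\kappa_{4Q}$. If $(L+V)v=0$ in $4Q$ and $\|Dv\|_{L^2(4Q)}\le1$, then*

$$(\kappa+\kappa^2)\sup_{3Q}|v|+[v]_{C^\alpha(2Q)}\lesssim1.$$

*In particular, $|V^{1/2}v|+|Lv|\lesssim1$ on $3Q$.*

*Proof.* If $\kappa\le1$, then (4.1) gives $\|v\|_{L^2(4Q)}\lesssim\kappa^{-1}$.

If $\kappa>1$, put $\theta=1/(k+1)$. For $3\le a\le4$, tile $aQ$ by cubes $Q'$ of side comparable to $\kappa^{-\theta}$. By (4.2), $\kappa_{Q'}\gtrsim\kappa^\theta$. So (4.1) gives

$$\|v\|_{L^2(aQ)}\lesssim\kappa^{-\theta}\|Dv\|_{L^2(aQ)}.$$

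Alternate this with Caccioppoli's inequality on $\lceil2/\theta\rceil$ nested cubes to get $\|v\|_{L^2(\frac72Q)}\lesssim\kappa^{-2}$.

In both cases (T1) gives the supremum bound. Then $|Lv|=|Vv|\lesssim1$ on $3Q$, and (T1) gives the Hölder bound. ∎

### The reverse Hölder inequality

First, (I$_p$) allows a bounded right side. For a ball $B$ as in (I$_p$),

$$\langle\nabla v\rangle_{p,\frac12B}\lesssim r^{-1}\operatorname{osc}_Bv+r\|Lv\|_{L^\infty(B)}.\tag{4.3}$$

To see this, take $r=1$, $F=Lv$ and $w=\int_B\Gamma(\cdot,Y)F(Y)\,dY$, so that $|w|\lesssim\|F\|_\infty$. For dyadic $s\le1$, apply (I$_p$) on balls of radius $s/2$. It bounds the $L^p$ norm of $\nabla\Gamma(\cdot,Y)$ on $\{X\in\frac12B:s\le|X-Y|<2s\}$ by $Cs^{1-d+d/p}$. By Hölder's inequality in $Y$ and Fubini's theorem, this range of $|X-Y|$ contributes $O(s\|F\|_\infty)$ to $\|\nabla w\|_{L^p(\frac12B)}$. Sum over $s$, and apply (I$_p$) to $v-w$ minus a constant.

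**Lemma 6.** *Assume (I$_p$), and let $(L+V)v=0$ in $2Q$. Then*

$$\langle Dv\rangle_{p,Q}\lesssim\langle Dv\rangle_{2,2Q}$$

*in each of these cases: (i) $2Q$ misses $\{t=0\}$ and $2\le p\le\infty$; (ii) $Q$ is arbitrary and $2\le p<3+\frac\alpha{1-\alpha}$.*

*Proof.* By covering and scaling, it suffices to prove $\|Dv\|_{L^p(\frac12Q)}\lesssim1$ in the setting of Lemma 5, when either $4Q$ misses $\{t=0\}$ or $Q$ is centered on $\{t=0\}$.

In the first case, apply (4.3) on balls of radius $r=1/(2+2\kappa)$ centered in $Q$. Its right side is $O(1)$ by Lemma 5. This proves (i).

In the second case, apply Lemma 4 to the even and odd parts of $v$. Since $V^{1/2}v$ and $Lv$ are bounded,

$$\int_{Q\cap\{|t|<h\}}|Dv|^2\lesssim h\qquad(h>0).$$

Divide $\frac12Q\setminus\{t=0\}$ into dyadic Whitney cubes $Q'$ with $2Q'\subset Q\setminus\{t=0\}$. If $\ell(Q')=h$, the Hölder bound and Caccioppoli's inequality for $L$ give $\langle Dv\rangle_{2,2Q'}\lesssim h^{\alpha-1}$. By (i),

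$$\sum_{\ell(Q')=h}\int_{Q'}|Dv|^p\lesssim h^{(\alpha-1)(p-2)}\sum_{\ell(Q')=h}\int_{2Q'}|Dv|^2\lesssim h^{1-(1-\alpha)(p-2)}.$$

The last exponent is positive, so we may sum over dyadic $h\le1$. ∎

The splitting $p=2+(p-2)$ is the one used in [Ge, GX]. A reverse Hölder inequality for the pair $Dv$ also appears in [Xu].

### Conclusion

Choose $\varepsilon$ so that $\bar p=\max(p,p')<3+\frac\alpha{1-\alpha}$. For $\mathbf f:\mathbb R^d\to\mathbb R^{d+1}$, consider the equation

$$\int A\nabla u\cdot\nabla\varphi+Vu\varphi=\int\mathbf f\cdot D\varphi\tag{4.4}$$

for all compactly supported Lipschitz $\varphi$.

*Existence.* By (4.1), the space $\{u:Du\in L^p\}$ is complete in the norm $\|Du\|_p$. For $\mathbf f\in L^2$, the Lax–Milgram theorem solves (4.4). The operator $T\mathbf f=Du$ is bounded and self-adjoint on $L^2$.

If $\mathbf f=0$ on $2Q$, then $(L+V)u=0$ there. So Lemma 6, (T2) and (T3) show that $T$ is bounded on $L^{\bar p}$. By self-adjointness it is bounded on both $L^p$ and $L^{p'}$. By density, for each $\mathbf f\in L^p$, equation (4.4) has a solution with $\|Du\|_p\lesssim\|\mathbf f\|_p$.

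*Uniqueness.* Let $u$ be the difference of two solutions, each lying in $W^{1,p}$ or in $\{Du\in L^p\}$. For bounded, compactly supported $\mathbf h$, let $Dw=T\mathbf h\in L^{p'}$. By (4.1), $\|u\|_{L^p(Q_{2R})}$ and $\|w\|_{L^{p'}(Q_{2R})}$ are $O(R)$ as $R\to\infty$.

Let $\chi$ be a cutoff between $Q_R$ and $Q_{2R}$. Test the equation of $w$ with $\chi u$ and that of $u$ with $\chi w$, and subtract. For large $R$,

$$\Big|\int\mathbf h\cdot Du\Big|=\Big|\int A\nabla\chi\cdot(u\nabla w-w\nabla u)\Big|\le C_{u,w}\big(\|\nabla w\|_{L^{p'}(Q_R^c)}+\|\nabla u\|_{L^p(Q_R^c)}\big).$$

The right side tends to 0. Hence $Du=0$, and $u=0$.

*The Neumann problem.* The right side of its weak form is $-\int_\Omega f\cdot\nabla\varphi+\langle G,\varphi\rangle$. This is bounded by $C(\|f\|_p+\|G\|)\|D\varphi\|_{L^{p'}(\Omega)}$. By the Hahn–Banach theorem it equals $\int_\Omega\mathbf f\cdot D\varphi$ for some $\mathbf f$ with $\|\mathbf f\|_p\lesssim\|f\|_p+\|G\|$.

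Extend the $t$-component of $\mathbf f$ oddly and the other components evenly. Solutions of the Neumann problem are then exactly the restrictions of even solutions of (4.4). The solution of (4.4) is even, by uniqueness. Theorem 1 follows. ∎

*Remark.* We used only $|\langle G,\varphi\rangle|\lesssim\|G\|\,\|D\varphi\|_{p'}$. This is also necessary for (1.1), by the weak form with $f=0$. It holds for the inhomogeneous Besov norm if $\rho$ is bounded on $\partial\Omega$, with a constant depending on that bound: use the trace theorem in $\{0<t<1\}$, together with (4.1) and (4.2).

## 5. Proof of Theorem 2

We return to the half-space and drop the assumptions $B_\infty$ and (I$_p$). Write $\rho(x)=\rho(x,0)$. The main task is to bound $\sup_{t>0}|u(x,t)-g(x)|/t$ in $L^p$.

### Two consequences of Lemma 4

The first is due to Jerison and Kenig [JK1]. We follow their argument, with Lemma 4 in place of the Rellich identity.

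**Lemma 7.** *There is $\sigma\in(1,2)$ such that $|P\psi(x,t)|\lesssim\mathcal M_\sigma\psi(x)$.*

*Proof.* By translation and scaling, take $X=(x,t)=(0,1)$. Suppose $X\notin Q^+(z,12r)$. In (2.1) put $\varphi(y,s)=\eta(y)(1-s/h)_+$ with $\eta\in C_c^1(\Delta(z,r))$, and let $h\to0$. The Cauchy–Schwarz inequality, Lemma 4 and Caccioppoli's inequality give

$$\Big|\int\eta\,d\omega^X\Big|\lesssim\|\eta\|_2\,r^{n/2-1}\sup_{Q^+(z,3r)}\mathcal G^X.$$

So $\omega^X$ has a density $k$, and (2.2) gives $\langle k\rangle_{2,\Delta(z,r)}\lesssim\langle k\rangle_{1,\Delta(z,3r)}$. By (T2), the exponent 2 improves to some $\sigma'>2$. Taking $r=c(1+|z|)$ and using (2.2) again, we get $\langle k\rangle_{\sigma',\Delta(z,r)}\lesssim(1+|z|)^{-n-\alpha}$. Now apply Hölder's inequality to $\int k\psi$ on dyadic annuli. ∎

The second uses, as in [KP], that $\partial_tv$ is a solution whenever $v$ is.

**Lemma 8.** *There is $q>2$ with the following property. Let $v\in H^1(Q_2^+)$, $Lv=0$ and $|v|\le1$, and let $b=v(\cdot,0)$ be 1-Lipschitz. Then*

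$$\Big\|\sup_{0<t<1}\frac{|v(\cdot,t)-b|}t\Big\|_{L^q(\Delta_1)}\lesssim1.$$

*Proof.* Put

$$\Theta_r(x)=1+\sup_{s>r}\big\langle 1_{Q_{3/2}^+}\partial_tv\big\rangle_{1,Q^+(x,s)},\qquad\Theta=\Theta_0.$$

Then $\Theta_r(x)\approx\Theta_r(z)$ for $x\in\Delta(z,r)$, and $\Theta_{1/32}\lesssim1$ by (T1).

Let $z\in\Delta_{5/4}$ and $r\le1/32$. Since $|v-b|\le\int_0^t|\partial_tv|$, applying (T1) in $Q^+(z,8r)$ gives

$$r^{-1}\sup_{Q^+(z,6r)}|v-b|+\langle\nabla v\rangle_{2,Q^+(z,6r)}\lesssim\Theta_r(z).\tag{5.1}$$

It therefore suffices to bound $\Theta$ in $L^q(\Delta_1)$. We claim that

$$\langle\Theta\rangle_{2,\Delta(z,r)}\lesssim\Theta_r(z).\tag{5.2}$$

The right side is at most $C\inf_{\Delta(z,r)}\Theta$, and it is $O(1)$ when $r=1/32$. So (5.2) and (T2) finish the proof.

To prove (5.2), consider the solutions $v_h=(v(x,t+h)-v(x,t))/h$ for small $h>0$. Let $\psi_h$ be $|v_h(\cdot,0)|$ times a cutoff between $\Delta(z,\frac52r)$ and $\Delta(z,3r)$. Since $|v_h(x,0)|^2\le h^{-1}\int_0^h|\partial_tv|^2\,dt$, Lemma 4 and (5.1) give $\|\psi_h\|_2\lesssim r^{n/2}\Theta_r(z)$.

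The subsolution $(|v_h|-P\psi_h)_+$ vanishes on $\Delta(z,\frac52r)$ and is at most $|v_h|$. By (T1) and (5.1), it is $O(\Theta_r(z))$ on $Q^+(z,2r)$. There, Lemma 7 gives

$$|v_h(x,t)|\lesssim\Theta_r(z)+\mathcal M_\sigma\psi_h(x).$$

Let $h\to0$. By Fatou's lemma and the $L^2$ boundedness of $\mathcal M_\sigma$, the function $W(x)=\sup_{0<t<r}|\partial_tv(x,t)|$ satisfies $\langle W\rangle_{2,\Delta(z,2r)}\lesssim\Theta_r(z)$. Finally, $\Theta\lesssim\Theta_r(z)+\mathcal M(W1_{\Delta(z,2r)})$ on $\Delta(z,r)$. This proves (5.2). ∎

Fix $q>2$ for which Lemma 8 holds in dimensions $d$ and $d+1$.

### One atom

An *atom* on $\Delta=\Delta(z,r)$ is a nonnegative 1-Lipschitz function $b$ vanishing outside $\Delta$, where we require $V\le r^{-2}$ on $Q^+(z,4r)$.

Solve $(L+V)u=0$ in boxes exhausting $\Omega$, with data $b$ on the bottom and 0 on the other faces. By the maximum principle, these solutions increase to a solution $u_b$ with $0\le u_b\le Pb$. Put

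$$\Phi_b(x)=\sup_{t>0}|u_b(x,t)-b(x)|/t.$$

**Lemma 9.** *For every $\psi\ge0$, we have $\int\Phi_b\psi\lesssim\int_\Delta\mathcal M_{q'}\psi$.*

*Proof.* Rescale so that $\Delta=\Delta_1$. By Hölder's inequality it suffices to show

$$\langle\Phi_b\rangle_{q,\Delta_2}\lesssim1,\qquad\langle\Phi_b\rangle_{q,\Delta_{2R}\setminus\Delta_R}\lesssim R^{-n-\alpha}\quad(R=2,4,8,\dots).$$

By (2.2), $0\le u_b\le Pb\lesssim(1+|X|)^{1-n-\alpha}$. This handles $t\ge2$ in the first estimate and $t\ge R/4$ in the second. For $t<R/4$ in the second, apply Lemma 8 to $Pb$ on the boxes $Q^+(z,R/2)$ with $z\in\Delta_{2R}\setminus\Delta_R$. On the bottoms of these boxes, $Pb$ vanishes.

For $t<2$ in the first estimate, solve $(L+1)v=0$ in $Q_4^+$, with data $b$ on the bottom and 0 on the other faces. Since $0\le V\le1$ there, the maximum principle gives

$$0\le v\le u_b\le Pb.$$

Hence $|u_b-b|\le|v-b|+|Pb-b|$. Lemma 8 applies to $Pb$. It also applies to $v(x,t)\cos y$, which is annihilated by $L-\partial_y^2$ in dimension $d+1$. (Adding a variable is Agmon's device [Ag].) This proves the first estimate. ∎

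### Decomposition of the data

We use Lipschitz truncation, as in the atomic decompositions of Hardy–Sobolev spaces; see [GMT]. Put $H=|\nabla g|+|g|/\rho\in L^p$. Outside a null set $Z$,

$$|g(x)-g(y)|\lesssim|x-y|\big(\mathcal MH(x)+\mathcal MH(y)\big),\qquad|g|\le\rho\,\mathcal MH.$$

For $j\in\mathbb Z$, let $E_j=\{\mathcal MH\le2^j\}\setminus Z$. Extend $g|_{E_j}$ to a $C2^j$-Lipschitz function, and truncate it at $\pm2^j\rho$. The result $g_j$ is still $C2^j$-Lipschitz and equals $g$ on $E_j$. Thus $g=\sum_j(g_{j+1}-g_j)$ a.e., and

$$|g_{j+1}-g_j|\lesssim2^j\delta_j,\qquad\delta_j=\min\big(\rho,\operatorname{dist}(\cdot,E_j)\big).$$

Since $\delta_j$ is 1-Lipschitz, the set $\{\delta_j>0\}$ has a Whitney cover of bounded overlap by cubes $\Delta(z,r)$ with $r=\delta_j(z)/(4\sqrt d)$. Take a subordinate partition of unity with gradients $O(1/r)$. Multiply $g_{j+1}-g_j$ by its members, and take positive and negative parts. Each piece is $C2^j$ times an atom. So we obtain atoms $b_i$ on cubes $\Delta^i$ with

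$$g=\sum_i\lambda_ib_i,\qquad\sum_i|\lambda_i|1_{\Delta^i}\lesssim\sum_j2^j1_{\{\mathcal MH>2^j\}}\lesssim\mathcal MH,\qquad\sum_i|\lambda_i|b_i\lesssim\rho\,\mathcal MH\quad\text{a.e.}$$

### Existence

Let $1<p<q$ and $\Phi=\sum_i|\lambda_i|\Phi_{b_i}$. By Lemma 9,

$$\int\Phi\psi\lesssim\int\mathcal MH\cdot\mathcal M_{q'}\psi\lesssim\|H\|_p\|\psi\|_{p'}.$$

So $\|\Phi\|_p\lesssim\|H\|_p$. Since $\sum|\lambda_i|u_{b_i}\lesssim\rho\,\mathcal MH+t\Phi$, the series $u=\sum\lambda_iu_{b_i}$ converges in $L^1_{\rm loc}$. By (T1) it converges locally uniformly and in $H^1_{\rm loc}(\Omega)$ to a solution. For a.e. $x$ and all $t$,

$$|u(x,t)-g(x)|\le t\Phi(x).$$

To pass to the gradient, let $B=B((y,t),t/2)$ and $\Delta=\Delta(y,t/2)$. Choose a constant $c$ as follows.

- If $t\ge\rho(y)/2$, put $c=0$. In this case $\rho\lesssim t$ on $\Delta$.
- Otherwise let $c$ be the mean of $g$ on $\Delta$. In this case $V\le\rho(y)^{-2}$ on $B$, and $\rho\lesssim\rho(y)$ on $\Delta$.

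In both cases, using Poincaré's inequality in the second,

$$t^{-1}\langle g-c\rangle_{1,\Delta}+|c|\sup_B\big(V^{1/2}+tV\big)\lesssim\langle H\rangle_{1,\Delta}.$$

Apply (T1) to the equation $(L+V)(u-c)=-Vc$. It gives

$$t^{-1}\sup_{\frac12B}|u-c|+\langle Du\rangle_{2,\frac12B}\lesssim\langle\Phi+H\rangle_{1,\Delta}.$$

Consequently $\widetilde N(Du)\lesssim\mathcal M(\Phi+H)$, which proves the estimate. Also, $u\to g$ nontangentially at every Lebesgue point of $g$ where $\mathcal M(\Phi+H)$ is finite. If $V\in B_\infty$ and (I$_\infty$) holds, Lemma 6(i) gives $(\nabla u)^*\lesssim\mathcal M(\Phi+H)$ as well.

### Uniqueness

Decrease $\varepsilon$ so that $1-n/p<\alpha$, which is possible because $n\ge2$. Suppose $u$ is a solution with zero nontangential limits and $N=\widetilde N(\nabla u)\in L^p$. By the usual change of aperture, this includes the case $(\nabla u)^*\in L^p$.

Telescope the means of $u$ over Whitney balls along the ray above $x$, and then apply (T1). This gives $|u(y,t)|\lesssim tN(x)$ for a.e. $x$ and $|y-x|<ct$. Hence

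$$|u(y,t)|\lesssim t\langle N\rangle_{1,\Delta(y,t)}\lesssim t^{1-n/p}\|N\|_p.$$

Fix $h>0$. The function $\big(|u(X+he_d)|-P(|u(\cdot,h)|)(X)\big)_+$ is an $L$-subsolution. It vanishes on the boundary and is $o(R^\alpha)$ on $Q_R^+$. By the last item of (T1), it is zero. So (2.2) gives, for fixed $X$ and small $h$,

$$|u(X+he_d)|\lesssim h^{1-n}\int N(x)\,\omega^X(\Delta(x,h))\,dx\lesssim h^\alpha\int\frac{N(x)\,dx}{|X-(x,0)|^{n-1+\alpha}}.$$

The last integral is finite because $(n-1+\alpha)p'>n$. Letting $h\to0$ gives $u=0$. Theorem 2 follows. ∎

## 6. Proof of Proposition 3

This section is not used in the proofs above.

**(a)** Rescale the ball $B$ in (I$_p$) to radius 1. Thus $V\le1$ on $B$, and we may assume $|v|\le1$. By [DoK], $v\in C^1$.

Let $\varphi$ be a cutoff between $\frac12B$ and $\frac34B$. Choose $c\in[-1,1]$ so that $u=\varphi(v-c)$ satisfies $\int Vu=0$. Then

$$(L+V)u=-\operatorname{div}\big((v-c)A\nabla\varphi\big)+F,\qquad F=Vu-A\nabla v\cdot\nabla\varphi,\qquad\int F=0.$$

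By (T1), $\langle F\rangle_{1,B(X,s)}\lesssim s^{\alpha-1}$ for all $X$ and $s\le2$. Bogovskiĭ's formula [Bo] gives $F=\operatorname{div}f_1$, where $f_1$ is supported in $B$ and

$$|f_1(X)|\lesssim\int|F(Y)|\,|X-Y|^{1-d}\,dY\lesssim1.$$

So $u$ solves the Neumann problem with $G=0$ and $\|f\|_p\lesssim1$. The scale-invariant estimate (1.1) now gives $\|\nabla v\|_{L^p(\frac12B)}\lesssim1$.

**(b)** We smooth Meyers' example [Me]; compare [JL]. Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane. Put

$$A=I+(\beta(r)-1)\,e_\theta\otimes e_\theta,\qquad V=\sin^2\log|x_3|,$$

where $\beta>0$ is smooth, $\beta=1$ for $r\le1$, and $\beta=1/25$ for $r\ge2$. When $d=3$, $x_3$ means $t$.

It suffices to check $B_\infty$ on intervals $I$ in the variable $x_3$. If $|I|\le\operatorname{dist}(I,0)$, the logarithm has bounded distortion on $I$, and $\sin^2\in B_\infty(\mathbb R)$. Otherwise $I$ contains an interval $\pm[a,2a]$ with $a\ge|I|/4$, so $\langle V\rangle_{1,I}\gtrsim1$.

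Let $\zeta$ solve $r(r\zeta')'=\beta\zeta$, with $\zeta=r$ for $r\le1$. Then $\zeta$ is increasing, and for $r\ge2$ it equals $c_1r^{1/5}+c_2r^{-1/5}$ with $c_1>0$. The function $w=\zeta(r)\cos\theta$ satisfies $Lw=0$, and $w=x_1$ for $r\le1$.

Take $R=e^{\pi j/2}$ with $j$ a large integer, and put $X_R=R^2e_3$. Then $V\lesssim R^{-2}$ on $B(X_R,2R)$. Let $\varphi$ be a smooth radial cutoff between $B(X_R,R/2)$ and $B(X_R,R)$, and put $U=w\varphi$. Since $\zeta'/\zeta\lesssim1/r$ and $|\partial_r\varphi|\lesssim r/R^2$,

$$F:=(L+V)U=w\big(V\varphi-\Delta\varphi-2(\zeta'/\zeta)\partial_r\varphi\big),\qquad|F|\le C_0R^{-2}|w|\,1_{B(X_R,R)}.\tag{6.1}$$

As $F$ is odd in $x_1$, the field $f=e_1\int_{-\infty}^{x_1}F$ is supported in the same ball, and $|f|\lesssim R^{-4/5}$. Moreover $\operatorname{div}f=F$, and $\partial U/\partial\nu=f\cdot\mathbf n=0$ on the boundary. But

$$\|f\|_p^p\lesssim R^{d-4p/5},\qquad\|\nabla U\|_p^p\gtrsim R^{d-2},$$

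where the lower bound comes from the tube $r<1$. Letting $R\to\infty$ contradicts (1.1) for $p>5/2$.

**(c)** For $d\ge4$, the point $X_R$ lies on the boundary. For $d=3$, take instead $X_R=0$ and $V=R^{-2}$; then (6.1) still holds.

The datum $g=U(\cdot,0)$ is a finite linear combination of atoms. By uniqueness in Theorem 2, the only possible solution $u$ is the limit of the solutions in large boxes. We take these boxes symmetric in $x_1$, so the solutions are odd in $x_1$.

On $\{x_1>0\}$ use the barrier $w\chi(t)$, where $\chi(0)=0$ and $\chi'=C_0R^{-2}(R-t)_+$. By (6.1), $(L+V)(w\chi)\ge|F|$ there. The maximum principle gives $|u-U|\le C_0|w|t/R$.

Hence $\partial_1u\ge1/2$ at $X_R+cRe_d$, for a small fixed $c>0$. It follows that $\|(\nabla u)^*\|_p^p\gtrsim R^n$. On the other hand,

$$|\nabla g|+|g|/\rho\lesssim(1+r)^{-4/5}1_{B(X_R,R)},$$

and the $p$-th power of the right side has boundary integral $o(R^n)$. ∎
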